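# A short proof of the entropy equality for a generalized Navier–Stokes–Fourier system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbatiello, Bulíček and Kaplický proved that the three-dimensional Navier–Stokes–Fourier system with power-law index $p\ge 11/5$ has a weak solution which satisfies the entropy equality and whose temperature is continuous in time with values in $L^1$. We give a short, self-contained proof. We treat the approximate temperature equation as a linear equation and split its solution into a bounded part and a nonnegative remainder with small $L^1$ data. This one splitting gives the temperature estimates, the strong convergence of the entropy gradient, the continuity in time and the initial condition.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, $0<T<\infty$, $Q_t=(0,t)\times\Omega$ and $Q=Q_T$. Write $Dv$ for the symmetric gradient. We consider

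$$
\begin{gathered}
\partial_tv+\operatorname{div}(v\otimes v-S)+\nabla\pi=0,\qquad \operatorname{div}v=0,\qquad S=S^*(\theta,Dv),\\
\partial_t\theta+\operatorname{div}\big(\theta v-\kappa(\theta)\nabla\theta\big)=S:Dv,
\end{gathered}
$$

with $v=0$ and $\theta=\hat\theta$ on $\partial\Omega$.

The conductivity $\kappa:(0,\infty)\to[\underline\kappa,\overline\kappa]$ is continuous, with $0<\underline\kappa\le\overline\kappa<\infty$. The map $S^*:(0,\infty)\times\mathbb R^{3\times3}_{\rm sym}\to\mathbb R^{3\times3}_{\rm sym}$ is continuous and satisfies, for some $\underline\nu,\overline\nu>0$,

$$
\begin{gathered}
\big(S^*(\theta,A)-S^*(\theta,A')\big):(A-A')\ge0,\qquad S^*(\theta,0)=0,\\
S^*(\theta,A):A\ge\underline\nu|A|^p-\overline\nu,\qquad |S^*(\theta,A)|\le\overline\nu(1+|A|)^{p-1}.
\end{gathered}\tag{1.1}
$$

Let $\mathcal V$ be the space of divergence-free fields in $C_c^\infty(\Omega)^3$, and let $H$ and $V$ be its closures in $L^2$ and $W^{1,p}$. Since $\Omega$ is Lipschitz, $V=\{w\in W_0^{1,p}(\Omega)^3:\operatorname{div}w=0\}$; see [13, §III.4]. The data satisfy

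$$
v_0\in H,\quad \theta_0\in L^1(\Omega),\quad \hat\theta\in H^1(\Omega)\cap L^\infty(\Omega),\quad
\mu:=\min\{\operatorname{ess\,inf}\theta_0,\operatorname{ess\,inf}\hat\theta\}>0.
$$

In [1], $\hat\theta$ is the stationary temperature with the given boundary values. We do not need this property.

**Theorem 1** ([1, Theorem 2.1]). *Let $p\ge11/5$. There exist $v$ and $\theta\ge\mu$ such that, with $S=S^*(\theta,Dv)$ and $\eta=\log\theta$,*

$$
v\in C([0,T];H)\cap L^p(0,T;V),\qquad \partial_tv\in L^{p'}(0,T;V^*),\qquad S\in L^{p'}(Q),\tag{1.2}
$$

$$
\theta^\alpha\in L^2(0,T;H^1),\qquad \theta\in L^r(Q),\qquad \theta-\hat\theta\in L^s(0,T;W_0^{1,s}),\tag{1.3}
$$

$$
\theta\in C([0,T];L^1),\qquad \eta\in L^2(0,T;H^1)\cap L^q(Q)\tag{1.4}
$$

*for all $0<\alpha<\frac12$, $1\le r<\frac53$, $1\le s<\frac54$ and $1\le q<\infty$. Moreover $v(0)=v_0$, $\theta(0)=\theta_0$, and*

$$
\int_0^T\langle\partial_tv,w\rangle+\int_Q(S-v\otimes v):Dw=0\qquad\text{for all }w\in L^p(0,T;V).\tag{1.5}
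$$

*For all $\varphi\in C_c^\infty((-\infty,T)\times\Omega)$, the internal energy balance and the entropy equality hold:*

$$
\int_Q\big(-\theta\,\partial_t\varphi-\theta v\cdot\nabla\varphi+\kappa(\theta)\nabla\theta\cdot\nabla\varphi\big)=\int_QS:Dv\,\varphi+\int_\Omega\theta_0\varphi(0),\tag{1.6}
$$

$$
\int_Q\big(-\eta\,\partial_t\varphi-\eta v\cdot\nabla\varphi+\kappa(\theta)\nabla\eta\cdot\nabla\varphi\big)=\int_Q\Big(\frac{S:Dv}{\theta}+\kappa(\theta)\frac{|\nabla\theta|^2}{\theta^2}\Big)\varphi+\int_\Omega\log\theta_0\;\varphi(0).\tag{1.7}
$$

### Previous work

Weak solutions were constructed by Consiglieri [11] for $p\ge11/5$, and by Bulíček, Málek and Rajagopal [8] for smaller $p$ and other boundary conditions. Theorem 1 is due to Abbatiello, Bulíček and Kaplický [1], and underlies their stability result [2].

The difficulty is that, for approximate solutions $\theta_n$, the term $|\nabla\log\theta_n|^2$ is a priori bounded only in $L^1$. The proof in [1] takes the approximations, their bounds and the attainment of $\theta_0$ from earlier papers. After the limit in the momentum equation it has four stages:

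1. It proves that $\nabla\theta_n$ converges almost everywhere, by comparing smoothed truncations of $\theta_n$ and $\theta_m$.
2. It proves strong convergence of the gradients of truncations, using a second truncation and time averages of the limit equation.
3. It removes the truncation.
4. It proves continuity in time by a separate renormalization.

Bulíček, Kaplický and Wintrová [7] treat two dimensions, where they obtain the entropy equality by the method of [1]. They also give criteria for continuity in time in any dimension. A related model with other boundary conditions is treated in [4]. The range $p<11/5$ is treated in [3], with an entropy inequality. We know of no other proof of Theorem 1.

For scalar parabolic equations with $L^1$ data, strong convergence of truncations is a standard tool [5, 17], and linear equations admit a shorter treatment [16, Appendix E]. Fuest [12] proved strong convergence of weighted gradients for the Neumann heat equation with sources converging weakly in $L^1$. We use none of these results.

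### What is new

Our contribution is the proof, in which we truncate the *data* instead of the solution. Keeping the coefficients of the $n$-th temperature equation fixed, we write

$$\theta_n=u_n^k+\rho_n^k,$$

where $u_n^k$ solves the same linear equation with source and initial value cut off at height $k$. For fixed $k$, the functions $u_n^k$ are bounded, and they are compact by the ordinary energy identity. The remainder $\rho_n^k$ has small $L^1$ data. Since $\theta_n\ge\mu+\rho_n^k$, the basic $L^1$ estimate makes $\nabla\rho_n^k/\theta_n$ small in $L^2$, uniformly in $n$.

It follows that $(\theta_n,\nabla\log\theta_n)$ is relatively compact in $C([0,T];L^1)\times L^2(Q)^3$. This argument, Step 4 of Proposition 3, replaces all four stages above, and the limit temperature equation is never tested or regularized. The argument also needs no relation between the conductivity and $\theta_n$. We can therefore construct the approximations by a time delay, with one parameter and no fixed point theorem.

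The other ingredients are known. Approximating $L^1$ data by bounded data is a classical device for linear problems; see, for example, [10, 16]. The weighted gradient estimate and its interpolation go back to Boccardo and Gallouët [6]. The delay is Tonelli's device, used for fluids in [9]. The momentum equation is handled by the monotonicity method of Ladyzhenskaya and J.-L. Lions [14, Ch. 2, §5], and the weak convergence of the dissipation is obtained as in [1]. All of these steps are proved below.

### Standard tools

We use the inequalities of Korn, Sobolev and Gagliardo–Nirenberg, Carathéodory's existence theorem for ODEs, and the following facts.

**(F1)** [18, Ch. 7] Let $E\subset E_0\subset E^*$ be a Gelfand triple and $2\le q<\infty$. The space of $u\in L^q(0,T;E)$ with $\partial_tu\in L^{q'}(0,T;E^*)$ embeds continuously in $C([0,T];E_0)$ and contains $C^1([0,T];E)$ densely. Its elements satisfy $\frac{d}{dt}\|u\|_{E_0}^2=2\langle\partial_tu,u\rangle$. We write $W$ for this space when $E=H_0^1(\Omega)$, $E_0=L^2(\Omega)$ and $q=2$.

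**(F2)** (J.-L. Lions [15, Ch. 3].) Let $\mathcal A(t):H_0^1\to H^{-1}$ be linear, weakly measurable in $t$, and uniformly bounded and coercive. For $g\in L^2(0,T;H^{-1})$ and $u_0\in L^2$, there is exactly one $u\in W$ with $\partial_tu+\mathcal Au=g$ and $u(0)=u_0$.

**(F3)** (Aubin–Lions–Simon [19, Corollary 4].) Let $E_1\subset E_2\subset E_3$ be Banach spaces, with the first embedding compact, and let $1\le q<\infty$. A bounded sequence in $L^q(0,T;E_1)$ whose time derivatives are bounded in $L^1(0,T;E_3)$ is relatively compact in $L^q(0,T;E_2)$.

**(F4)** (Dunford–Pettis.) If $f_n\ge0$ converges weakly in $L^1(Q)$, then $\sup_n\|(f_n-k)_+\|_{L^1(Q)}\to0$ as $k\to\infty$.

## 2. The linear equation

Call $(a,b)$ *admissible* if $a:Q\to[\underline\kappa,\overline\kappa]$ is measurable, $b\in L^\infty(Q)^3$, and $b(t)\in H$ for a.e. $t$. Put

$$Lu=\partial_tu+\operatorname{div}(ub-a\nabla u).$$

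We have $\int_\Omega ub\cdot\nabla u=0$ for $u\in H_0^1$, and $L\hat\theta\in L^2(0,T;H^{-1})$. By (F2), the problem $Lu=g$, $u(0)=u_0$ therefore has a unique solution $u\in\hat\theta+W$ for all $g\in L^2(Q)$ and $u_0\in L^2(\Omega)$.

**Lemma 2.** *Let $h\in C^1([0,T];H^1(\Omega))$, $u\in h+W$ and $Lu=g\in L^2(Q)$.*

**(a)** *Let $B\in C^2(\mathbb R)$ with $B'$ and $B''$ bounded. Suppose either that $\varphi\in C_c^\infty(\mathbb R\times\Omega)$, or that $\varphi\equiv1$ and $B'(h)=0$. Then, for all $t\in[0,T]$,*

$$
\Big[\int_\Omega B(u)\varphi\Big]_0^t+\int_{Q_t}\Big(-B(u)(\partial_t\varphi+b\cdot\nabla\varphi)+aB'(u)\nabla u\cdot\nabla\varphi\Big)
=\int_{Q_t}\big(gB'(u)-aB''(u)|\nabla u|^2\big)\varphi.\tag{2.1}
$$

**(b)** *If $h\ge0$, $g\ge0$ and $u(0)\ge0$, then $u\ge0$.*

**(c)** *If $h=0$, $g\ge0$, $u(0)\ge0$ and $\|u(0)\|_{L^1}+\|g\|_{L^1(Q)}\le\delta$, then for every $\lambda>0$,*

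$$
\sup_{t\in[0,T]}\|u(t)\|_{L^1}\le\delta,\qquad \int_Q\frac{|\nabla u|^2}{(\mu+u)^{1+\lambda}}\le\frac{\delta}{\lambda\mu^\lambda\underline\kappa}.
$$

When $u$ takes values in a half-line, we specify $B$ only there and understand a $C^2$ extension with $B'$ and $B''$ bounded.

*Proof.* (a) In both cases $B'(u)\varphi\in L^2(0,T;H_0^1)$, and we use it as a test function. The time derivative gives

$$\int_0^t\langle\partial_tu,B'(u)\varphi\rangle=\Big[\int_\Omega B(u)\varphi\Big]_0^t-\int_{Q_t}B(u)\partial_t\varphi.$$

This is the ordinary chain rule if $u-h\in C^1([0,T];H_0^1)$, and it extends by the density in (F1). Indeed, if $u_j-u\to0$ in $W$, then $B(u_j)\to B(u)$ in $C([0,T];L^2)$. Also $B'(u_j)\varphi$ is bounded in $L^2(0,T;H_0^1)$ and converges to $B'(u)\varphi$ in $L^2(Q)$, hence weakly in $L^2(0,T;H_0^1)$.

The convective term is $\int_\Omega\varphi\,b\cdot\nabla B(u)=-\int_\Omega B(u)\,b\cdot\nabla\varphi$, because $H$ is orthogonal to gradients of $H^1$ functions. The diffusion term gives the two terms containing $a$.

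(b) Take $\varphi=1$ and a convex $B$ as in (a) that vanishes on $[0,\infty)$ and is positive elsewhere. Then $B'\le0$, so (2.1) gives $\int_\Omega B(u(t))\le0$.

(c) By (b), $u\ge0$. Take $\varphi=1$, $B(0)=0$ and $B'(\xi)=1-(1+\xi/\mu)^{-\lambda}$ for $\xi\ge0$. Since $0\le B'\le1$, (2.1) gives

$$\int_\Omega B(u(t))+\lambda\mu^\lambda\underline\kappa\int_{Q_t}\frac{|\nabla u|^2}{(\mu+u)^{1+\lambda}}\le\delta .$$

This proves the second bound. The first follows because $B(\xi)\uparrow\xi$ as $\lambda\to\infty$. ∎

## 3. The splitting

Write $x\wedge y=\min\{x,y\}$ and fix an integer $k_0\ge\|\hat\theta\|_{L^\infty}$. The index $n$ runs through an infinite set of integers $n\ge k_0$.

**Proposition 3.** *Let $(a_n,b_n)$ be admissible, with operators $L_n$, and suppose that $b_n$ converges in $L^3(Q)^3$. Let $0\le f_n\in L^2(Q)$ be bounded in $L^1(Q)$, and let*

$$\theta_n\in\hat\theta+W,\qquad L_n\theta_n=f_n,\qquad \theta_n(0)=\theta_0\wedge n.\tag{3.1}$$

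**(i)** *We have $\theta_n\ge\mu$, and $\theta_n^\alpha$, $\theta_n$, $\theta_n-\hat\theta$ are bounded in the respective spaces in (1.3). A subsequence of $\theta_n$ converges a.e. and in $L^r(Q)$ for every $r<5/3$.*

**(ii)** *Suppose also that $\theta_n\to\theta$ a.e., that $a_n$ converges a.e., and that $f_n$ converges weakly in $L^1(Q)$. Then*

$$\theta_n\to\theta\ \text{ in }C([0,T];L^1),\qquad \log\theta_n\to\log\theta\ \text{ in }L^2(0,T;H^1).$$

*Proof.* **Step 1: the two parts.** For $n\ge k\ge k_0$, let $u_n^k\in\hat\theta+W$ solve

$$L_nu_n^k=f_n\wedge k,\qquad u_n^k(0)=\theta_0\wedge k.$$

By linearity, $\rho_n^k:=\theta_n-u_n^k\in W$ satisfies

$$L_n\rho_n^k=(f_n-k)_+,\qquad 0\le\rho_n^k(0)\le(\theta_0-k)_+ .$$

Lemma 2(b), applied to $u_n^k-\mu$, to $k(1+t)-u_n^k$ and to $\rho_n^k$, gives

$$\mu\le u_n^k\le k(1+T),\qquad \theta_n\ge\mu+\rho_n^k\ge\mu.\tag{3.2}$$

Put

$$\delta_k=\|(\theta_0-k)_+\|_{L^1(\Omega)}+\sup_n\|(f_n-k)_+\|_{L^1(Q)}<\infty .$$

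For $0\le\alpha<\frac12$, apply Lemma 2(c) to $\rho_n^k$ with $\lambda=1-2\alpha$, and use $\theta_n\ge\mu+\rho_n^k$. We obtain the key estimate

$$\sup_t\|\rho_n^k(t)\|_{L^1}\le\delta_k,\qquad \|\theta_n^{\alpha-1}\nabla\rho_n^k\|_{L^2(Q)}\le C_\alpha\sqrt{\delta_k},\tag{3.3}$$

where $C_\alpha$ does not depend on $n$ or $k$.

**Step 2: the energy identity for the bounded part.** Fix $k$ and let $z\in\hat\theta+W$. The difference $e_n=u_n^k-z\in W$ satisfies

$$\partial_te_n-\operatorname{div}(a_n\nabla e_n)=f_n\wedge k+F_n,\qquad F_n:=\operatorname{div}(a_n\nabla z-u_n^kb_n)-\partial_tz .$$

Testing with $e_n$ gives

$$\tfrac12\|e_n(t)\|_{L^2}^2+\int_{Q_t}a_n|\nabla e_n|^2=\tfrac12\|e_n(0)\|_{L^2}^2+\int_{Q_t}(f_n\wedge k)\,e_n+\int_0^t\langle F_n,e_n\rangle.\tag{3.4}$$

Take first $z=\hat\theta$. By (3.2), $F_n$ is bounded in $L^2(0,T;H^{-1})$. The inequalities of Poincaré and Young then bound $e_n$ in $L^2(0,T;H_0^1)$, and the equation bounds $\partial_te_n$ in $L^2(0,T;H^{-1})$. Thus

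$$(u_n^k-\hat\theta)_{n\ge k}\ \text{ is bounded in }W\text{ for each fixed }k.\tag{3.5}$$

**Step 3: proof of (i).** Take $k=k_0$. By (3.2) and (3.3), $\theta_n$ is bounded in $L^\infty(0,T;L^1)$. For $0<\alpha<\frac12$,

$$\theta_n^{\alpha-1}|\nabla\theta_n|\le\mu^{\alpha-1}|\nabla u_n^k|+\theta_n^{\alpha-1}|\nabla\rho_n^k|,$$

and the right side is bounded in $L^2(Q)$ by (3.5) and (3.3). Hence $\theta_n^\alpha$ is bounded in $L^2(0,T;H^1)\subset L^2(0,T;L^6)$. Hölder's inequality gives

$$\int_Q\theta_n^{2\alpha+2/3}\le\int_0^T\|\theta_n^\alpha\|_{L^6}^2\|\theta_n\|_{L^1}^{2/3},$$

which bounds $\theta_n$ in $L^r(Q)$ for every $r<5/3$. It also gives

$$\int_Q|\nabla\theta_n|^s\le\Big(\int_Q\theta_n^{2\alpha-2}|\nabla\theta_n|^2\Big)^{s/2}\Big(\int_Q\theta_n^{(2-2\alpha)s/(2-s)}\Big)^{1-s/2}.$$

If $s<5/4$, then $s/(2-s)<5/3$, so the right side is bounded when $\alpha$ is close to $\frac12$. Thus $\theta_n-\hat\theta$ is bounded in $L^s(0,T;W_0^{1,s})$.

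In particular, $f_n$, $\theta_nb_n$ and $a_n\nabla\theta_n$ are bounded in $L^1(Q)$; for $\theta_nb_n$ use $r=3/2$. Since $H_0^3\subset W^{1,\infty}$, equation (3.1) bounds $\partial_t\theta_n$ in $L^1(0,T;H^{-3})$. By (F3) with $W_0^{1,s}\subset L^s\subset H^{-3}$, a subsequence of $\theta_n$ converges a.e. By Vitali's theorem it converges in $L^r(Q)$ for every $r<5/3$.

**Step 4: proof of (ii).** Let $Y=C([0,T];L^1(\Omega))\times L^2(Q)^3$. We first show that, for fixed $k$, the set

$$K_k=\big\{(u_n^k,\ \nabla u_n^k/\theta_n):n\ge k\big\}$$

is relatively compact in $Y$.

By (3.5) and (F3), every subsequence has a further subsequence for which, with some $z\in\hat\theta+W$, the difference $e_n=u_n^k-z$ tends to $0$ weakly in $W$, strongly in $L^2(Q)$, and a.e. Use this $z$ in (3.4), and consider the three terms on the right.

- The first vanishes, because $e_n(0)$ is independent of $n$ and tends weakly to $0$.
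- The second is at most $k\|e_n\|_{L^1(Q)}\to0$.
- By (3.2) and dominated convergence, $a_n\nabla z$ and $u_n^kb_n$ converge in $L^2(Q)^3$. So $F_n$ converges strongly in $L^2(0,T;H^{-1})$, and the third term tends to $0$ for each $t$. Its increment over $(t,t')$ is at most $C\|F_n\|_{L^2(t,t';H^{-1})}$ in modulus. It is therefore equicontinuous in $t$ and tends to $0$ uniformly.

Hence $u_n^k\to z$ in $C([0,T];L^2)$ and $\nabla u_n^k\to\nabla z$ in $L^2(Q)^3$. Since $1/\theta_n$ is bounded and converges a.e., also $\nabla u_n^k/\theta_n\to\nabla z/\theta$ in $L^2(Q)^3$. So $K_k$ is relatively compact.

Now (3.3) with $\alpha=0$ says that

$$\big\|(\theta_n,\nabla\log\theta_n)-(u_n^k,\nabla u_n^k/\theta_n)\big\|_Y\le\delta_k+C_0\sqrt{\delta_k}\qquad\text{for all }n\ge k,$$

and $\delta_k\to0$ by (F4). Thus, for every $\varepsilon>0$, all but finitely many of the pairs $(\theta_n,\nabla\log\theta_n)$ lie within $\varepsilon$ of a relatively compact set. The sequence is therefore totally bounded, hence relatively compact in $Y$.

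By (i) and Vitali's theorem, $\theta_n\to\theta$ in $L^1(Q)$ and $\log\theta_n\to\log\theta$ in $L^2(Q)$. So the only cluster point in $Y$ is $(\theta,\nabla\log\theta)$, which proves (ii). ∎

## 4. Proof of Theorem 1

We pass to subsequences without relabelling.

### Step 1: approximation

Let $X$ be the closure of $\mathcal V$ in $H^3(\Omega)^3$. Then $X\subset W^{1,\infty}(\Omega)^3$, the embeddings $X\subset V\subset H$ are dense, and $V\subset H$ is compact. By the spectral theorem, $H$ has an orthonormal basis $(w_j)$ which is also an orthogonal basis of $X$. The orthogonal projection $P_n$ of $H$ onto $X_n=\operatorname{span}\{w_1,\dots,w_n\}$ therefore satisfies $\|P_nw\|_X\le\|w\|_X$.

For $n\ge k_0$ we seek $v_n:[0,T]\to X_n$ and $\theta_n\ge\mu$. Define the delayed temperature by $\tilde\theta_n(t)=\theta_n(t-T/n)$ for $t>T/n$ and $\tilde\theta_n(t)=\mu$ otherwise. Set

$$S_n=S^*(\tilde\theta_n,Dv_n),\qquad a_n=\kappa(\tilde\theta_n),\qquad b_n=v_n,\qquad f_n=S_n:Dv_n .$$

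By (1.1), $f_n\ge0$. We require that $\theta_n$ solve (3.1) and that

$$\int_\Omega\partial_tv_n\cdot w+\int_\Omega(S_n-v_n\otimes v_n):Dw=0\quad\text{for all }w\in X_n,\qquad v_n(0)=P_nv_0.\tag{4.1}$$

Taking $w=v_n$ shows that any solution of (4.1) satisfies

$$\tfrac12\|v_n(t)\|_{L^2}^2+\int_{Q_t}f_n=\tfrac12\|P_nv_0\|_{L^2}^2.\tag{4.2}$$

We solve the system on $[0,jT/n]$ successively for $j=1,\dots,n$. At stage $j$, the function $\tilde\theta_n\ge\mu$ is already known on this interval. So (4.1) is a Carathéodory system of ODEs, and by (4.2) its solution can be continued up to $jT/n$. The functions $v_n$ and $\nabla v_n$ are bounded, so $(a_n,b_n)$ is admissible and $f_n$ is bounded. The linear problem (3.1) then has a solution on $[0,jT/n]$. It extends the previous one by uniqueness, and $\theta_n\ge\mu$ by Lemma 2(b). This completes the construction.

### Step 2: the velocity

By (4.2), (1.1) and Korn's inequality, $f_n$ is bounded in $L^1(Q)$, $v_n$ in $L^\infty(0,T;H)\cap L^p(0,T;V)$, and $S_n$ in $L^{p'}(Q)$. The Gagliardo–Nirenberg inequality

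$$\|w\|_{L^{5p/3}}^{5p/3}\le C\|w\|_{L^2}^{2p/3}\|\nabla w\|_{L^p}^p\qquad(w\in V)$$

bounds $v_n$ in $L^{5p/3}(Q)$. The condition $p\ge11/5$ means that $5p/3\ge2p'$, so $v_n\otimes v_n$ is bounded in $L^{p'}(Q)$. Testing (4.1) with $P_nw$ for $w\in X$ now bounds $\partial_tv_n$ in $L^{p'}(0,T;X^*)$.

Apply (F3) with $V\subset H\subset X^*$ and interpolate, using $5p/3>3$. Along a subsequence,

$$
\begin{gathered}
v_n\rightharpoonup v\ \text{ in }L^p(0,T;V)\text{ and in }W^{1,p'}(0,T;X^*),\qquad v_n\to v\ \text{ in }L^3(Q),\\
S_n\rightharpoonup S\ \text{ and }\ v_n\otimes v_n\rightharpoonup v\otimes v\ \text{ in }L^{p'}(Q).
\end{gathered}
$$

The limit in (4.1) gives $\langle\partial_tv,w\rangle=\int_\Omega(v\otimes v-S):Dw$ for a.e. $t$, first for every $w=w_j$ and then for all $w\in X$. The right side defines an element of $L^{p'}(0,T;V^*)$, and $X$ is dense in $V$. This proves (1.5) and, by (F1), also (1.2).

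For every $t$ we have $v_n(t)\rightharpoonup v(t)$ in $X^*$, and hence in $H$ by (4.2). In particular $v(0)=v_0$. Take $w=v$ in (1.5). The convective term vanishes, since it does so on $\mathcal V$ and $V\subset L^{2p'}(\Omega)^3$. Comparing with (4.2), we obtain

$$\limsup_{n\to\infty}\int_Qf_n\le\tfrac12\|v_0\|_{L^2}^2-\tfrac12\|v(T)\|_{L^2}^2=\int_QS:Dv.\tag{4.3}$$

### Step 3: the stress and the dissipation

By Proposition 3(i), we may assume that $\theta_n\to\theta$ a.e. and in $L^{3/2}(Q)$, and that $\nabla\theta_n\rightharpoonup\nabla\theta$ in $L^{6/5}(Q)$. The limit satisfies $\theta\ge\mu$ and, by weak compactness, (1.3).

Translations are continuous in $L^1$, so also $\tilde\theta_n\to\theta$ in $L^1(Q)$, and a.e. along a subsequence. Hence $a_n\to\kappa(\theta)$ a.e. By dominated convergence, $S^*(\tilde\theta_n,A)\to S^*(\theta,A)$ in $L^{p'}(Q)$ for every $A\in L^p(Q;\mathbb R^{3\times3}_{\rm sym})$.

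Put $m_n(A)=(S_n-S^*(\tilde\theta_n,A)):(Dv_n-A)\ge0$. By (4.3),

$$0\le\limsup_{n\to\infty}\int_Qm_n(A)\le\int_Q\big(S-S^*(\theta,A)\big):(Dv-A).$$

Take $A=Dv\pm\varepsilon A'$ with $A'\in L^p(Q;\mathbb R^{3\times3}_{\rm sym})$ arbitrary, divide by $\varepsilon$ and let $\varepsilon\downarrow0$. This gives $S=S^*(\theta,Dv)$. Taking instead $A=Dv$ gives $m_n(Dv)\to0$ in $L^1(Q)$. Therefore

$$f_n=m_n(Dv)+S^*(\tilde\theta_n,Dv):(Dv_n-Dv)+S_n:Dv\ \rightharpoonup\ S:Dv\quad\text{in }L^1(Q).\tag{4.4}$$

### Step 4: internal energy and entropy

All hypotheses of Proposition 3(ii) now hold. With $\eta=\log\theta$, we get

$$\theta_n\to\theta\ \text{ in }C([0,T];L^1),\qquad \log\theta_n\to\eta\ \text{ in }L^2(0,T;H^1).\tag{4.5}$$

In particular $\theta(0)=\lim_n(\theta_0\wedge n)=\theta_0$. Since $\theta\ge\mu$, we have $|\eta|^q\le C(q,\mu)\,\theta$, and (1.4) follows.

Let $B(\xi)=\xi$ or $B(\xi)=\log\xi$ for $\xi\ge\mu$. In both cases $B'(\xi)$ and $\xi^2B''(\xi)$ are bounded on $[\mu,\infty)$. For $\varphi\in C_c^\infty((-\infty,T)\times\Omega)$, identity (2.1) reads

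$$
\begin{aligned}
&\int_Q\Big(-B(\theta_n)(\partial_t\varphi+v_n\cdot\nabla\varphi)+a_nB'(\theta_n)\nabla\theta_n\cdot\nabla\varphi\Big)\\
&\qquad=\int_Q\Big(f_nB'(\theta_n)-a_n\theta_n^2B''(\theta_n)\,|\nabla\log\theta_n|^2\Big)\varphi+\int_\Omega B(\theta_0\wedge n)\varphi(0).
\end{aligned}
$$

Every term passes to the limit.

- Since $B$ is Lipschitz, $B(\theta_n)\to B(\theta)$ in $L^{3/2}(Q)$ and $B(\theta_0\wedge n)\to B(\theta_0)$ in $L^1(\Omega)$. Also $v_n\to v$ in $L^3(Q)$.
- We have $a_nB'(\theta_n)\to\kappa(\theta)B'(\theta)$ in $L^6(Q)$, while $\nabla\theta_n\rightharpoonup\nabla\theta$ in $L^{6/5}(Q)$.
- The factor $a_n\theta_n^2B''(\theta_n)$ is bounded and converges a.e., while $|\nabla\log\theta_n|^2\to|\nabla\eta|^2$ in $L^1(Q)$ by (4.5).
- For every $k$,
$$\int_Qf_n|B'(\theta_n)-B'(\theta)|\le k\|B'(\theta_n)-B'(\theta)\|_{L^1(Q)}+C\|(f_n-k)_+\|_{L^1(Q)}.$$
Letting $n\to\infty$ and then $k\to\infty$, we see from (F4) that the left side tends to $0$. By (4.4), $f_nB'(\theta_n)\rightharpoonup B'(\theta)\,S:Dv$ in $L^1(Q)$.

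The choice $B(\xi)=\xi$ gives (1.6), and the choice $B(\xi)=\log\xi$ gives (1.7). This completes the proof of Theorem 1. ∎
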